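\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathsf m}
\newcommand{\de}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{The Maximal Size of a Fr\"ohlich Multipolaron via Random Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
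\maketitle

\begin{abstract}
\noindent We prove that Fr\"ohlich polarons never coalesce into a macroscopic bound state when the Coulomb repulsion $U$ exceeds the critical value $2\alpha$, as it does in every physical crystal. This answers a question of Frank, Lieb, Seiringer and Thomas. A bound cluster of electrons has at most $1+C(\alpha+\sqrt\alpha)/(U-2\alpha)$ particles. If no statistics are imposed, the largest bound cluster has size of exact order $(U-2\alpha)^{-5/4}$ as $U\downarrow2\alpha$. The proof cuts both the particles and the quantized field along random planes.
\end{abstract}

\section{Introduction}

An electron in a polar crystal deforms the lattice around it, and at strong coupling it is trapped in the well that it has created. Several electrons can share a single well, forming a \emph{multipolaron}. In this paper we bound the number of electrons that can do so.

In the normalization of \cite{FLST11}, $N$ particles with coupling strength $\alpha>0$ and Coulomb repulsion $U$ have the Hamiltonian
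\begin{equation}\label{eq:H}
H_N=-\sum_{j=1}^N\Delta_j+\int a_k^*a_k\,\de k
-\frac{\sqrt\alpha}{\sqrt2\,\pi}\sum_{j=1}^N\int\frac{e^{ikx_j}a_k+e^{-ikx_j}a_k^*}{|k|}\,\de k
+\sum_{i<j}\frac{U}{|x_i-x_j|}.
\end{equation}
Here $a_k^*,a_k$ act on the bosonic Fock space over $L^2(\R^3)$. We treat two cases. For \emph{electrons}, the particle space is $\bigwedge^NL^2(\R^3;\mathbb C^2)$. \emph{Without statistics} it is $L^2(\R^{3N})$, which is the setting of \cite{FLST11} and has the same ground state energy as for bosons. The phonons produce a retarded attraction with static limit $2\alpha/r$, so the natural parameter is
\[
\delta=U-2\alpha .
\]
In a real crystal $\delta/U$ is the ratio of the optical to the static dielectric constant, and is positive. Let $E_N$ be the bottom of the spectrum of $H_N$, and define the binding energy
\[
b_N=\min_{0<k<N}(E_k+E_{N-k})-E_N\geq0 .
\]
We say that $N$ \emph{binds} if $N=1$ or $b_N>0$. Our subject is $N_*=\sup\{N: N\text{ binds}\}$.

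For one electron, self-trapping is now well understood through the effective mass. Sellke \cite{Sel24} used the path integral to bound the mass below by $c\alpha^4/(\log\alpha)^6$. The logarithms were removed in \cite{BMSV}, and the Landau--Pekar formula was established in \cite{BS,Bro}.

Much less is known about collective self-trapping. Griesemer and M\o ller \cite{GM10} showed that the energy is not extensive when $\delta<0$, so that $N_*=\infty$ there. Frank, Lieb, Seiringer and Thomas \cite{FLST11} proved that $E_N/N$ has a finite limit when $\delta>0$, and that $N_*=1$ once $U$ exceeds a threshold $U_c(\alpha)$. Binding does occur between these regimes. Two polarons bind at strong coupling if $\delta/\alpha$ is small \cite{MS07}, and Lewin \cite{Lew11} proved the same for any given number of electrons in the Pekar--Tomasevich approximation, which describes the limit $\alpha\to\infty$. In \cite{FLST12} it is asked whether a large system in this window is a gas of bipolarons, or coalesces into a true $N$-particle bound state. The linear energy bound does not decide this, since it holds for a liquid as well as a gas. To our knowledge, $N_*$ was not known to be finite in any case where binding occurs.

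Our main result rules out coalescence for every $\delta>0$.

\begin{theorem}\label{thm:main}
For all $\alpha,\delta>0$ and an absolute constant $C$,
\begin{align*}
N_*&\leq 1+C\,\frac{\sqrt\alpha+\alpha}{\delta} &&\text{for electrons},\\
N_*&\leq 1+C\,\frac{\sqrt\alpha}{\delta}+C\Big(\frac\alpha\delta\Big)^{5/4} &&\text{without statistics}.
\end{align*}
In fact, when $N$ exceeds these bounds, $\max_{i,j}|x_i-x_j|$ is not tight along any minimizing sequence for $H_N$.
\end{theorem}

The last assertion also excludes clusters that hold together with zero binding energy, as in \cite{FLS12}. It follows that the ground state energy of a large system is exactly that of a gas of bounded clusters.

\begin{corollary}\label{cor:gas}
Let $\delta>0$, with either choice of statistics. Then $E_N$ is the minimum of $\sum_iE_{n_i}$ over all partitions $N=\sum_in_i$ with $n_i\leq N_*$. Moreover
\[
\bar E:=\lim_{N\to\infty}\frac{E_N}N=\min_{n\leq N_*}\frac{E_n}{n}.
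\]
If $n_0$ attains this minimum, then $E_{N+n_0}=E_N+E_{n_0}$ for all large $N$.
\end{corollary}

Without statistics our bound is sharp. In particular the gas does not consist of bipolarons near $U=2\alpha$, however small the coupling is.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $c>0$ such that without statistics, uniformly over $0<\delta\leq c\min(\alpha,\alpha^3)$,
\[
N_*\asymp\Big(\frac\alpha\delta\Big)^{5/4},\qquad -\bar E\asymp\alpha^2\Big(\frac\alpha\delta\Big)^{1/2}.
\]
Every $n$ with $E_n/n=\bar E$ is at least a constant multiple of $(\alpha/\delta)^{5/4}$.
\end{theorem}

The starting point is to cut a cluster along a random plane. Two particles at distance $r$ are separated with probability proportional to $r$, which cancels the decay of their net repulsion $\delta/r$. The cut therefore gains an amount proportional to $\delta N^2$, whatever the shape of the cluster, while its cost should be linear in $N$. This averaging was used by Frank, Killip and Nam \cite{FKN16} for the classical liquid drop model, and is related to Lieb's ionization bound \cite{Lie84}.

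For \eqref{eq:H} the difficulty is that each fragment needs its own copy of a quantized, long-range field. Moreover $\delta$ is the difference of an instantaneous repulsion and a retarded attraction, which may both be much larger. Losing a fixed fraction of either one would cost order $N^2$. Most of the paper is devoted to cutting the field while keeping this cancellation exact.

\begin{remark}
We do not prove a matching lower bound for electrons. Balancing a surface energy $N^{2/3}$ against a Coulomb energy $\delta N^{5/3}$ suggests that $1/\delta$ is the true order at strong coupling, but this is only a heuristic. We also leave open whether $N_*=\infty$ for electrons at $\delta=0$ and large $\alpha$.
\end{remark}

\section{Preliminaries}

After fixing notation, we collect some standard facts about \eqref{eq:H} and define the random cuts. We then state the inequality behind Theorem~\ref{thm:main} and outline its proof.

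\subsection{Basic Notation}

The letters $c,C$ denote positive absolute constants, and $F\asymp G$ means $cG\leq F\leq CG$. For $X=(x_1,\dots,x_N)$ we write $r_{ij}=|x_i-x_j|$, $D_j=\min_{i\neq j}r_{ij}$ and $\diam X=\max r_{ij}$. We set
\[
\cT=-\sum_j\Delta_j,\qquad v(x,y)=\frac1{|x-y|},\qquad \Sigma(K)=\sum_{i<j}K(x_i,x_j).
\]
The phonon number operator is $\cN$, and $\phi(f)=a(f)+a^*(f)$. Inequalities between operators are meant as quadratic forms. For real $f$, completing the square gives
\begin{equation}\label{eq:square}
\cN-\sqrt\alpha\,\phi(f)\geq-\alpha\|f\|^2 .
\end{equation}

\subsection{The Phonon Space and the Ultraviolet Cutoff}

Let $\h$ be the completion of $C_c^\infty(\R^3)$ for the inner product $\frac1{4\pi}\int\nabla\bar f\cdot\nabla g$. We identify it with the one-phonon space by a multiple of $f\mapsto|k|\hat f$. The form factor in \eqref{eq:H} then becomes $v(x,\cdot)$, which represents evaluation at $x$. Its regularization $v_x^\eps=\min(v(x,\cdot),1/\eps)\in\h$ represents the mean over the sphere of radius $\eps$ about $x$. By Newton's theorem $\la v_x^\eps,v_y^\eps\ra$ increases to $v(x,y)$ as $\eps\downarrow0$, with equality if $|x-y|\geq2\eps$. Put
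\[
H_N^\eps=\cT+U\Sigma(v)+\cN-\sqrt\alpha\sum_j\phi(v^\eps_{x_j}).
\]
By the Lieb--Yamazaki commutator bound \cite{LY58,GW16}, $H_N$ has the form domain of $\cT+\cN$, and $H_N^\eps\to H_N$ in the norm of bounded forms on this domain. Hence the ground state energies $E_N^\eps$ converge to $E_N$. Smooth states with finitely many phonons and compact support in $\{X:r_{ij}>0\text{ for all }i\neq j\}$ form a core.

We have $E_N\leq E_k+E_{N-k}$, and so $E_N\leq NE_1\leq0$. To see this, take trial states whose particles and phonon wave functions are supported in two distant balls. They interact only through the Coulomb repulsion, which vanishes as the balls separate.

Rescaling $x=\sqrt\theta\,x'$ shows that for $0<\theta\leq1$,
\begin{equation}\label{eq:scaling}
H_N-(1-\theta)\cT\ \text{ is unitarily equivalent to $H_N$ with parameters }(\alpha/\sqrt\theta,\,U/\sqrt\theta).
\end{equation}
Finally we use the one-polaron bound of \cite{LY58} and the nearest neighbor inequality of Lieb and Yau \cite[Theorem 5]{LY88}:
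\begin{equation}\label{eq:inputs}
E_1\geq-C(\alpha+\alpha^2),\qquad\qquad \sum_jD_j^{-2}\leq C\,\cT\quad\text{for electrons}.
\end{equation}

\subsection{Random Walls}\label{subsec:walls}

Fix $L>0$ and let $\lambda=1/L$. Let $\nu$ be a uniformly random unit vector. Independently, let $\sigma:\R\to\{\pm1\}$ be the stationary process that changes sign at rate $\lambda/2$, so that $\bbE[\sigma(s)\sigma(s')]=e^{-\lambda|s-s'|}$. The \emph{color} of $x\in\R^3$ is $\sigma(\nu\cdot x)$. Let $W$ be the union of the planes on which the color changes. For each $x$, the variable $\dist(x,W)$ is exponential with rate $\lambda$.

\begin{lemma}\label{lem:separate}
Let $x\neq x'$ and $\ell=\min(|x-x'|,L)$. With probability at least $c\lambda\ell$, the points $x,x'$ have different colors and are both farther than $\ell/8$ from $W$.
\end{lemma}

\begin{proof}
With probability at least $1/2$ we have $|\nu\cdot(x-x')|\geq\ell/2$. The intervals of radius $\ell/8$ about $\nu\cdot x$ and $\nu\cdot x'$ are then separated by a gap of length at least $\ell/4$. They contain no sign change with probability $e^{-\lambda\ell/4}$. Independently, the gap contains an odd number of sign changes with probability at least $(1-e^{-\lambda\ell/4})/2$.
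\end{proof}

\subsection{Proof Outline}

Let $\Pi_L(X)$ be the number of pairs $i<j$ with $r_{ij}\leq L$, and set
\[
\Lambda=\sqrt\alpha+\alpha\quad\text{for electrons},\qquad\qquad\Lambda=\sqrt\alpha+\alpha N^{1/5}\quad\text{without statistics}.
\]
Theorem~\ref{thm:main} follows quickly from the next inequality.

\begin{proposition}\label{prop:fission}
For $N\geq2$, $\delta>0$ and $L\geq4/\alpha$,
\begin{equation}\label{eq:fission}
\frac\delta L\,\Pi_L+b_N\one\{\diam X>L\}\leq C\Big(H_N-E_N+\frac{N\Lambda}L\Big).
\end{equation}
\end{proposition}

The left side is the energy gained by separating the two colors, and $N\Lambda/L$ is the cost of doing so.

For electrons we work with operators. In Section~\ref{sec:split} we measure the positions approximately and draw domains around the groups of measured points. Phonon modes supported in a domain go with its group. The remaining modes are harmonic in every domain, and they carry exactly the attraction $2\alpha/r$ between different groups. We discard them and replace them by static fields, chosen using a second measurement. The errors of this measurement have mean zero, so their cost is linear in $N$. Section~\ref{sec:electrons} applies this construction to the walls $W$.

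Without statistics the nearest neighbor distances are too small for this method to be sharp. We use instead Feynman's path integral, in which the energy is a concave function of the interaction kernel. Section~\ref{sec:multiscale} proves a lower bound for a class of kernels in which attraction and repulsion balance. Section~\ref{sec:path} shows that the averaged cut is controlled by a kernel in this class. The main results are deduced in Section~\ref{sec:proofs}.

\section{Splitting the Phonon Field}\label{sec:split}

In this section and the next, the particles are electrons and $\delta\geq0$. Let $\Omega_1,\dots,\Omega_p\subseteq\R^3$ be disjoint open sets, and let $\h_s$ be the closure of $C_c^\infty(\Omega_s)$ in $\h$. Every $f\in\h_s^\perp$ is harmonic in $\Omega_s$. So for $x\in\Omega_s$ there is a real $u_x\in\h_s^\perp$ with $\la u_x,f\ra=f(x)$ for all $f\in\h_s^\perp$. The map $x\mapsto u_x$ has the mean value property in $\Omega_s$. If $B(x,d/4)\subseteq\Omega_s$, the mean value property of $\nabla f$ also gives
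\begin{equation}\label{eq:harmonic}
\|u_y-u_x\|^2\leq C\,|y-x|^2/d^3\qquad\text{for }|y-x|\leq d/10 .
\end{equation}
Write $\mathbf u_s(X)=\sum_{j:\,x_j\in\Omega_s}u_{x_j}$. Call a pair of particles \emph{separated} if they lie in different domains.

\begin{lemma}\label{lem:decouple}
Let $n_1+\dots+n_p=N$. Let $\Phi$ be in the form domain, and supported in a compact set of configurations with exactly $n_s$ particles in each $\Omega_s$. For any real $f_s\in\h_s^\perp$,
\[
\la\Phi,H_N\Phi\ra\geq\Big\la\Phi,\Big(\sum_sE_{n_s}+\sum_{i<j\ \mathrm{separated}}\frac\delta{r_{ij}}-\alpha\sum_s\|\mathbf u_s-f_s\|^2\Big)\Phi\Big\ra .
\]
\end{lemma}

\begin{proof}
By antisymmetry it suffices to consider the part of $\Phi$ on which a fixed set $I_s$ of particles lies in $\Omega_s$, for each $s$. This part is antisymmetric within each $I_s$. Take $\eps$ smaller than the distance of every particle to the complement of its domain.

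The spaces $\h_s$ are mutually orthogonal. Let $P_s$ be the projection onto $\h_s$, and let $\h_0$ be the orthogonal complement of their sum. For a particle at $x\in\Omega_s$, the vector $v_x^\eps$ is orthogonal to $\h_{s'}$ for all $s'\notin\{0,s\}$. Hence $v_x^\eps=P_sv_x^\eps+u_x$ with $u_x\in\h_0$. For a separated pair it follows that $\la u_{x_i},u_{x_j}\ra=\la v^\eps_{x_i},v^\eps_{x_j}\ra=1/r_{ij}$.

Factor the Fock space according to $\h=\h_0\oplus\dots\oplus\h_p$, and define
\[
H^{(s)}=-\sum_{j\in I_s}\Delta_j+\sum_{i<j\in I_s}\frac U{r_{ij}}+\cN_s-\sqrt\alpha\sum_{j\in I_s}\phi(P_sv^\eps_{x_j}),
\]
where $\cN_s$ counts the phonons in $\h_s$. Applying \eqref{eq:square} in $\h_0$ and expanding $\|\sum_s\mathbf u_s\|^2$ gives
\begin{equation}\label{eq:decouple1}
H_N^\eps\geq\sum_{s=1}^p\big(H^{(s)}-\alpha\|\mathbf u_s\|^2\big)+\sum_{i<j\ \mathrm{separated}}\frac{U-2\alpha}{r_{ij}} .
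\end{equation}
Now take any state of the particles $I_s$ in $\Omega_s$ and the phonons in $\h_s$. Tensor it with the coherent state of amplitude $\sqrt\alpha f_s$ over $\h_s^\perp$. The result is a trial state for $H^\eps_{n_s}$, so
\[
H^{(s)}+\alpha\|f_s\|^2-2\alpha\la f_s,\mathbf u_s\ra\geq E^\eps_{n_s}.
\]
Equivalently, $H^{(s)}-\alpha\|\mathbf u_s\|^2\geq E^\eps_{n_s}-\alpha\|\mathbf u_s-f_s\|^2$. Insert this in \eqref{eq:decouple1} and let $\eps\to0$.
\end{proof}

We now choose the domains and the fields $f_s$ by measuring the particles. Localization on the scale of the interparticle distances also appears in \cite{FLST11}.

\begin{proposition}\label{prop:split}
Let $d_1,\dots,d_N$ be $2$-Lipschitz functions of $X$ which are positive when the particles are distinct, and are permuted along with the particles. Fix a measurable rule that divides each finite subset of $\R^3$ into groups. Suppose that whenever $|y_j-x_j|\leq d_j/10$ for all $j$, the rule applied to $\{y_1,\dots,y_N\}$ satisfies
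\begin{equation}\label{eq:gap}
|y_i-y_j|\geq0.7\,d_j\qquad\text{if $y_i,y_j$ are in different groups}.
\end{equation}
Then there are random points $y_j$, with law depending on $X$ and $|y_j-x_j|\leq d_j/10$, such that on the core
\[
H_N\geq\bbE\Big[\sum_{\mathrm{groups}\ G}E_{|G|}+\delta\sum_{i<j}\frac{\one\{y_i,y_j\text{ in different groups}\}}{r_{ij}}\Big]-C\sum_j\big(d_j^{-2}+\sqrt\alpha\,d_j^{-3/2}\big).
\]
\end{proposition}

\begin{proof}
Fix a probability density that is the square of a smooth radial function supported in the unit ball. Let $\xi_j,\xi_j'$ be independent samples from it, and put
\[
t_j=\tfrac1{10}\,d_j\min\big(1,(\alpha d_j)^{-1/4}\big),\qquad y_j=x_j+t_j\xi_j,\qquad y_j'=x_j+t_j\xi_j'.
\]
Let $q(\mathbf y|X)$ be the density of $\mathbf y=((y_j,y_j'))_{j\leq N}$. To preserve antisymmetry we forget the order of the outcomes, and set
\[
\chi_{\mathbf y}(X)=\Big(\frac1{N!}\sum_{\pi\in S_N}q(\pi\mathbf y|X)\Big)^{1/2}.
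\]
This is a symmetric function of $X$, and $\int\chi_{\mathbf y}^2\,\de\mathbf y=1$. By Cauchy--Schwarz, $\int|\nabla_X\chi_{\mathbf y}|^2\,\de\mathbf y\leq\int|\nabla_X\sqrt q|^2\,\de\mathbf y$. The latter is a sum over the $2N$ independent factors of $q$, as the cross terms vanish by normalization. Since $|\nabla_Xt_j|\leq1$, it is at most $C\sum_jt_j^{-2}$. For $\Psi$ in the core, the IMS formula thus gives
\begin{equation}\label{eq:IMS}
\la\Psi,H_N\Psi\ra\geq\int\la\chi_{\mathbf y}\Psi,H_N\,\chi_{\mathbf y}\Psi\ra\,\de\mathbf y-C\sum_j\la\Psi,t_j^{-2}\Psi\ra .
\end{equation}

Given $\mathbf y$, let $G_1,\dots,G_p$ be the groups of $Y=\{y_1,\dots,y_N\}$, and define
\[
\Omega_s=\{x:\dist(x,G_s)<\dist(x,Y\setminus G_s)\},\qquad f_s=\sum_{j:\,y_j\in G_s}u_{y_j'} .
\]
These do not depend on the order of $\mathbf y$. If $\mathbf y$ is a possible outcome for $X$ and $y_j\in G_s$, then \eqref{eq:gap} shows that $B(x_j,d_j/4)\subseteq B(y_j,0.35\,d_j)\subseteq\Omega_s$. In particular $x_j,y_j'\in\Omega_s$, and Lemma~\ref{lem:decouple} applies to $\chi_{\mathbf y}\Psi$ with $n_s=|G_s|$.

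The resulting lower bound is independent of the order of $\mathbf y$. So integrating it against $\chi_{\mathbf y}^2$ is the same as integrating it against $q(\mathbf y|X)$, and its first two terms give the expectation in the statement. For the last term, condition on $X$ and $y_1,\dots,y_N$, which fixes the domains. The vectors $u_{y_j'}-u_{x_j}$ are then independent, and centered by the mean value property. By \eqref{eq:harmonic},
\[
\alpha\,\bbE\sum_s\|\mathbf u_s-f_s\|^2=\alpha\sum_j\bbE\|u_{y_j'}-u_{x_j}\|^2\leq C\alpha\sum_j\frac{t_j^2}{d_j^3}.
\]
Finally $t_j^{-2}+\alpha t_j^2/d_j^3\leq C(d_j^{-2}+\sqrt\alpha\,d_j^{-3/2})$, by considering $\alpha d_j\leq1$ and $\alpha d_j\geq1$ separately.
\end{proof}

\section{Cutting a Cluster of Electrons}\label{sec:electrons}

We apply Proposition~\ref{prop:split} twice. The first application controls the kinetic energy uniformly in $\delta$.

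\begin{lemma}\label{lem:kinetic}
For electrons and $\delta\geq0$, we have $\cT\leq2H_N+CN\Lambda^2$.
\end{lemma}

\begin{proof}
Put each point in its own group and take $d_j=D_j$. Then $|y_i-y_j|\geq0.8\,r_{ij}$, so \eqref{eq:gap} holds. Using $\sqrt\alpha D^{-3/2}\leq D^{-2}+\alpha^2$ and the bound on $E_1$ in \eqref{eq:inputs}, we obtain
\[
H_N\geq-C\sum_jD_j^{-2}-CN(\alpha+\alpha^2).
\]
By \eqref{eq:scaling}, it follows that
\[
H_N-(1-\theta)\cT\geq-C\theta\sum_jD_j^{-2}-CN\Big(\frac\alpha{\sqrt\theta}+\frac{\alpha^2}\theta\Big).
\]
Apply the second inequality in \eqref{eq:inputs}, and take $\theta$ to be a small absolute constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fission} for electrons]
Fix the walls, group points by color, and let
\[
\rho_j=\min(D_j,1/\alpha),\qquad d_j=\max\big(\rho_j,\dist(x_j,W)\big).
\]
To check \eqref{eq:gap}, suppose $y_i,y_j$ have different colors. If $d_j=\dist(x_j,W)$, then $\dist(y_j,W)\geq0.9\,d_j$, and the segment from $y_j$ to $y_i$ meets $W$. Otherwise $\dist(x_j,W)\leq d_j=\rho_j\leq r_{ij}$. Then $d_i\leq2r_{ij}$, and so $|y_i-y_j|\geq0.7\,r_{ij}\geq0.7\,d_j$. Thus Proposition~\ref{prop:split} applies, and we average its conclusion over the walls.

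For the gain, fix $i<j$ and let $\ell=\min(r_{ij},L)$. Note that $\rho_i,\rho_j\leq\ell$. On the event in Lemma~\ref{lem:separate} we therefore have $d_i/10<\dist(x_i,W)$, and likewise for $j$. Then $y_i,y_j$ have the colors of $x_i,x_j$, so they lie in different groups with probability at least $c\lambda\ell$. Also $\sum_GE_{|G|}\geq E_N+b_N$ whenever both colors occur. Hence the expectation in Proposition~\ref{prop:split} is on average at least $E_N+c\,\mathcal G$, where $\mathcal G$ is the left side of \eqref{eq:fission}.

For the cost, $\dist(x_j,W)$ has density at most $\lambda$, so
\[
\bbE\big[d_j^{-2}+\sqrt\alpha\,d_j^{-3/2}\big]\leq\lambda\Big(\frac2{\rho_j}+3\sqrt{\frac\alpha{\rho_j}}\Big)\leq C\lambda\Big(\frac1{D_j}+\alpha\Big)\leq C\lambda\Big(\frac{1}{\Lambda D_j^{2}}+\Lambda\Big).
\]
By \eqref{eq:inputs}, Lemma~\ref{lem:kinetic} and $E_N\leq0$, we have $\sum_jD_j^{-2}\leq C(H_N-E_N)+CN\Lambda^2$. Altogether,
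\[
H_N-E_N\geq c\,\mathcal G-C\frac\lambda\Lambda(H_N-E_N)-C\lambda N\Lambda .
\]
Since $\lambda\leq\Lambda$, this proves \eqref{eq:fission} on the core, and hence on the form domain.
\end{proof}

\section{A Multi-Scale Lower Bound}\label{sec:multiscale}

In this section and the next, no statistics are imposed.

\subsection{The Path Integral}

Let $X_t=(x_j(t))_j$ be Brownian motion in $\R^{3N}$ with generator $\Delta$, and let $\psi_0$ be a positive Gaussian function with $\|\psi_0\|_2=1$. For a kernel with $|K|\leq\mathrm{const}\cdot(1+v)$ and a potential with $|F|\leq\mathrm{const}\cdot(1+\Sigma(v))$, define
\begin{align*}
Z_T(K,F)&=\int\de X\ \bbE^{X}\Big[\psi_0(X_0)\psi_0(X_T)\,e^{\mathcal A}\Big],\\
\mathcal A&=\frac\alpha2\sum_{i,j}\int_0^T\!\!\int_0^Te^{-|t-s|}K\big(x_i(t),x_j(s)\big)\,\de t\,\de s-\int_0^TF(X_t)\,\de t .
\end{align*}
Let $\cE(K,F)=\inf_{T>0}\big(-T^{-1}\log Z_T(K,F)\big)$. We use three standard properties.
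\begin{enumerate}
\item[(i)] $\cE$ is increasing in $F$. By H\"older's inequality it is jointly concave in $(K,F)$, also for continuous mixtures.
\item[(ii)] Suppose $K(x,y)=\la f_x,f_y\ra$ for a bounded continuous real form factor $f$ in some one-phonon space, and $F$ is bounded below. Then $\cE(K,F)$ is the bottom of the spectrum of $\cT+F+\cN-\sqrt\alpha\sum_j\phi(f_{x_j})$. This is Feynman's formula \cite{Fey55,FLST11}, together with the strict positivity of $\psi_0$ times the vacuum in the Schr\"odinger representation. By monotone convergence it extends to $K=v$.
\item[(iii)] By Fatou's lemma, lower bounds on $\cE$ pass to limits along which $\mathcal A$ converges almost surely.
\end{enumerate}

\subsection{Kernels with Balanced Attraction and Repulsion}

We decompose kernels by scale, in the spirit of \cite{FdL86} but using functions of mean zero. Let $\Gamma(x)=e^{-|x|^2}$. A \emph{mode} is a triple $\m=(z,R,l)\in\R^3\times(0,\infty)\times\{1,2,3\}$, and $g_\m(x)=(\partial_l\Gamma)((x-z)/R)$. Given a measurable $\omega:(0,\infty)\to[0,1]$, let $\de\m$ denote $\omega(R)R^{-5}\,\de z\,\de R$ together with the sum over $l$, and set
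\[
K_\omega(x,y)=\int g_\m(x)g_\m(y)\,\de\m .
\]
Then $|K_\omega|\leq Cv$, and the Fourier transform of $K_\omega$ is $\pi^3k^2\int\omega(R)R^3e^{-R^2k^2/2}\,\de R$. Comparing Fourier transforms shows that for $\mu\geq0$ and $r=|x-y|$,
\begin{equation}\label{eq:yukawa}
\frac{e^{-\mu r}}r=K_\omega+\frac\mu2e^{-\mu r}\qquad\text{when }\omega(R)=\frac2{\pi^2}e^{-\mu^2R^2/2}.
\end{equation}

The exponent below is that of the $N^{7/5}$ law for charged bosons \cite{CLY88}, which was carried over to the Pekar--Tomasevich model in \cite{BFL15}. We need a version for the quantized field and general $\omega$.

\begin{lemma}\label{lem:balanced}
Let $K=K_\omega+K_0$, where $K_0$ is a real, continuous, positive definite function of $x-y$. Then
\[
\cE\big(K,2\alpha\Sigma(K)\big)\geq-CN(\alpha+\alpha^2N^{2/5})-\alpha NK_0(0).
\]
\end{lemma}

\begin{proof}
By (iii) and dominated convergence, we may assume that $\omega$ vanishes near $0$. We then use (ii), with independent fields for $K_\omega$ and $K_0$. By \eqref{eq:square}, all terms involving $K_0$ together contribute at least $-\alpha NK_0(0)$. It remains to bound $\cT+\int h\,\de\m$ from below, where for each mode
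\[
h=a^*a-\sqrt\alpha\,Q(a+a^*)+\alpha V,\qquad g_j=g_\m(x_j),\qquad Q=\sum_jg_j,\qquad V=Q^2-\sum_jg_j^2 .
\]
Here $a=a_\m$. We write $\la\cdot\ra$ for the expectation in a normalized state $\Psi$ in the core. Completing the square gives
\begin{equation}\label{eq:mode-square}
h\geq-\alpha\sum_jg_j^2
\end{equation}
for every $X$. For small absolute constants $c_1$ and $c_2\leq c_1/2$, chosen below in this order, let
\[
R_0=c_2\min(1,\alpha^{-1}N^{-2/5}),\qquad n_*(R)=\frac{c_1}{\alpha\sqrt{RR_0}} .
\]
By \eqref{eq:mode-square}, the modes with $R\geq R_0$ contribute at least $-C\alpha N/R_0$. From now on all modes have $R<R_0$. On this range $n_*\geq2$, and
\begin{equation}\label{eq:budget}
\alpha\int_0^{R_0}n_*(R)\,\de R=2c_1 .
\end{equation}

For a given mode, let $w_j=e^{-|x_j-z|/R}$, $n=\sum_jw_j$, $n^{(j)}=n-w_j$ and $Q^{(j)}=Q-g_j$. Write $\partial_j$ for the derivative in the $l$-th coordinate of $x_j$, and let $\zeta_j=R\,\Gamma((x_j-z)/R)$. Then
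\[
g_j=\partial_j\zeta_j,\qquad|g_j|\leq Cw_j,\qquad|\zeta_j|\leq CRw_j,\qquad|\partial_jn|\leq w_j/R .
\]
Let $\theta=\min(1,(2-n/n_*)_+)^2$, which equals $1$ for $n\leq n_*$ and $0$ for $n\geq2n_*$. Errors will be bounded by multiples of
\[
\mathcal R=\alpha\sum_jw_j\big(n^{(j)}/n_*\big)^{2/3}.
\]
Indeed, $n\geq n_*$ implies $n^{(j)}\geq n_*/2$, and so
\begin{equation}\label{eq:errors}
\alpha n\one\{n\geq n_*\}+\frac\alpha{n_*}\one\{n\leq2n_*\}\sum_jw_jn^{(j)}\leq C\mathcal R .
\end{equation}
By \eqref{eq:mode-square} we have $(1-\theta)h\geq-C\mathcal R$. We now bound $\theta h$.

\medskip\noindent\emph{The field term.} We use the Lieb--Yamazaki commutator in the form
\[
\theta Q=\sum_j\partial_j(\theta\zeta_j)-\sum_j\zeta_j\partial_j\theta .
\]
The second sum is at most $C\sqrt\theta\,\one\{n\geq n_*\}$ in absolute value. Its contribution to $\sqrt\alpha\la\theta Q(a+a^*)\ra$ is thus at most $\frac12\la\theta a^*a\ra+C\la\mathcal R\ra$.

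For the first sum, let $f_{j,l}\in L^2(\de\m)$ equal $\theta\zeta_j$ on the modes with index $l$, and zero on the others. Integrate over the modes, and then by parts in $x_j$. Since $\|a^*(f)\Psi\|^2=\|a(f)\Psi\|^2+\la\|f\|^2\ra$, the contribution is at most
\[
\tfrac14\la\cT\ra+C\alpha\sum_{j,l}\Big(\|a(f_{j,l})\Psi\|^2+\la\|f_{j,l}\|^2\ra\Big).
\]
Here $\|f_{j,l}\|^2\leq CR_0$. Factor $|\theta\zeta_j|\leq C(n_*R^2w_j)^{1/2}(\theta^2w_j/n_*)^{1/2}$ and apply Cauchy--Schwarz in $\m$. Using $\theta n\leq2n_*$ and \eqref{eq:budget}, we get
\[
\alpha\sum_{j,l}\|a(f_{j,l})\Psi\|^2\leq C\alpha\int_0^{R_0}n_*\,\de R\int\Big\la\frac{\theta^2n}{n_*}a^*a\Big\ra\de\m\leq Cc_1\int\la\theta a^*a\ra\,\de\m .
\]
For small $c_1$ we conclude that
\begin{equation}\label{eq:field}
\int\big\la\theta\big(a^*a-\sqrt\alpha\,Q(a+a^*)\big)\big\ra\,\de\m\geq-\tfrac14\la\cT\ra-C\alpha NR_0-C\int\la\mathcal R\ra\,\de\m .
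\end{equation}

\medskip\noindent\emph{The repulsion.} Let $\vartheta=\theta\cdot(1-n/(4n_*))$. Then $\vartheta^2\leq\theta$ and $|\partial_j\vartheta|\leq Cw_j\one\{n\leq2n_*\}/(n_*R)$. We have $V=\sum_j\partial_j(\zeta_jQ^{(j)})$, because $Q^{(j)}$ does not depend on $x_j$. Integration by parts and \eqref{eq:errors} give
\[
\alpha\la\vartheta V\ra\geq-C\alpha n_*R^2\sum_j\|w_j^{1/2}\partial_j\Psi\|^2-\frac\alpha{4n_*}\sum_j\big\la\theta w_j(Q^{(j)})^2\big\ra-C\la\mathcal R\ra .
\]
Next,
\[
(Q^{(j)})^2=V-2g_jQ^{(j)}+\sum_{i\neq j}g_i^2\leq V+Cn^{(j)} .
\]
So the middle term is at least $-\alpha\la\theta nV/(4n_*)\ra-C\la\mathcal R\ra$. Since $\vartheta+\theta n/(4n_*)=\theta$, moving this to the left side produces exactly $\alpha\la\theta V\ra$. Integrating over the modes and using \eqref{eq:budget}, for small $c_1$ we obtain
\begin{equation}\label{eq:repulsion}
\alpha\int\la\theta V\ra\,\de\m\geq-\tfrac14\la\cT\ra-C\int\la\mathcal R\ra\,\de\m .
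\end{equation}

\medskip\noindent\emph{The error.} Consider the $j$-th term of $\int\mathcal R\,\de\m$ as a potential in $x_j$, with the other particles fixed. We have $\int n^{(j)}\,\de z\leq CNR^3$. By Young's convolution inequality, the $L^{3/2}$ norm of this potential is at most
\[
C\alpha\int_0^{R_0}R^{-5}\cdot R^3\,(NR^3)^{2/3}\,n_*^{-2/3}\,\de R\leq Cc_1^{-2/3}(\alpha R_0)^{5/3}N^{2/3}\leq Cc_1^{-2/3}c_2^{5/3}.
\]
For small $c_2$, Sobolev's inequality bounds all the error terms together by $\frac14\la\cT\ra$. With \eqref{eq:field} and \eqref{eq:repulsion}, the total over all modes is $\cT+\int h\,\de\m\geq-C\alpha N(R_0+R_0^{-1})$. This is the claim.
\end{proof}

Taking $\mu=0$ in \eqref{eq:yukawa} shows in particular that
\begin{equation}\label{eq:75}
E_N\geq-CN(\alpha+\alpha^2N^{2/5})\qquad\text{for all }\delta\geq0 .
\end{equation}

\section{Cutting the Path Integral}\label{sec:path}

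We now soften the walls to width $1/\Lambda$. Averaging a localization in order to obtain a screened kernel goes back to the sliding method of \cite{CLY88}, which was applied to polarons in \cite{FLST11}.

\begin{proof}[Proof of Proposition~\ref{prop:fission} without statistics]
Let $\eta(s)=\frac\Lambda2e^{-\Lambda|s|}$, and define
\[
p_\pm(x)=\tfrac12\big(1\pm(\sigma*\eta)(\nu\cdot x)\big),\qquad\kappa(x,y)=\sum_\pm p_\pm(x)p_\pm(y),\qquad I(X)=\sum_j\sum_\pm|\nabla\sqrt{p_\pm}(x_j)|^2 .
\]
Since $|\eta'|=\Lambda\eta$, we have $|\nabla p_\pm|\leq\Lambda p_\pm$. Hence $I$ is bounded, and $I\leq\frac\Lambda4\sum_j|(\sigma*\eta)'(\nu\cdot x_j)|$. Denote averages over the walls by a bar. As $\sigma$ jumps by $2$ at rate $\lambda/2$, we get $\bar I\leq\lambda N\Lambda/4$.

\medskip\noindent\emph{The cut system.} Give each particle a label $\pm$, and take two phonon fields. Let each particle couple only to the field with its label, and repel only particles with the same label. This Hamiltonian conserves the labels, and is bounded below by $E_N+b_N\one\{\text{both labels occur}\}$. Compress it by the isometry
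\[
\Psi\mapsto\Big(\prod_j\sqrt{p_{\tau_j}(x_j)}\,\Psi\Big)_{\tau\in\{\pm\}^N}.
\]
The kinetic energy becomes $\cT+I$, and the repulsion becomes $U\Sigma(\kappa v)$. A particle at $x$ now couples to the two fields with strengths $p_\pm(x)$, which corresponds to the kernel $\kappa v$. The indicator becomes the probability $S(X)$ that both labels occur when they are drawn independently from $p_\pm(x_j)$.

Apply (ii) with the form factors $v^\eps_x$, and let $\eps\to0$ using (iii). This gives $\cE(\kappa v,\,U\Sigma(\kappa v)+I-b_NS)\geq E_N$. Set $K=(1-\bar\kappa)v$. By concavity,
\begin{equation}\label{eq:cut}
\cE\big(v-K,\ U\Sigma(v-K)+\bar I-b_N\bar S\big)\geq E_N .
\end{equation}

\medskip\noindent\emph{The averaged kernel.} Let $k=e^{-\lambda|\cdot|}*\eta*\eta$. Since $|\nu\cdot(x-y)|$ is uniform on $[0,r]$ for $r=|x-y|$,
\[
1-\bar\kappa(x,y)=\frac12\int_0^1\big(1-k(\tau r)\big)\,\de\tau .
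\]
As $\eta*\eta$ is a symmetric probability density, $1-k(s)\geq\frac12(1-e^{-\lambda|s|})$. So $1-\bar\kappa\geq c\min(1,\lambda r)$. Also $\bar S\geq1-\bar\kappa(x_i,x_j)$ for every pair $i\neq j$. With $\mathcal G$ the left side of \eqref{eq:fission}, it follows that
\begin{equation}\label{eq:gain}
\delta\,\Sigma(K)+b_N\bar S\geq c\,\mathcal G .
\end{equation}
Put $t=\lambda/\Lambda\leq1/4$. The Fourier transform of $k$ at frequency $p$ is $2\lambda\Lambda^4(\lambda^2+p^2)^{-1}(\Lambda^2+p^2)^{-2}$. Partial fractions give $k(s)=Ae^{-\lambda|s|}-(A_1+A_2|s|)e^{-\Lambda|s|}$, where
\[
A=\frac1{(1-t^2)^2}\leq1+t,\qquad A_1=\frac t{(1-t^2)^2}+\frac t{2(1-t^2)}\leq2t,\qquad A_2=\frac\lambda{2(1-t^2)}\leq\lambda .
\]
Therefore
\[
2K=-\frac{A-1}r+\int_0^1\Big(A_1\frac{e^{-\Lambda\tau r}}r+A\,\frac{1-e^{-\lambda\tau r}}r+A_2\,\tau e^{-\Lambda\tau r}\Big)\de\tau .
\]
Define $K'=v+\frac{1-t}tK$. It is the sum of three terms:
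\begin{itemize}
\item a multiple of $v$ with coefficient in $[\frac12,1]$;
\item a mixture of kernels $e^{-\mu r}/r$ with $\mu\leq\Lambda$, of total weight at most $1$;
\item a positive mixture of the positive definite functions $e^{-\mu r}$, with value at most $C\Lambda$ at $r=0$.
\end{itemize}
For the last item we used $(1-e^{-\mu r})/r=\int_0^\mu e^{-sr}\,\de s$. By \eqref{eq:yukawa}, Lemma~\ref{lem:balanced} applies to $K'$ with $K_0(0)\leq C\Lambda$. Since $\alpha+\alpha^2N^{2/5}$ and $\alpha\Lambda$ are both at most $\Lambda^2$, and $\delta\Sigma(v)\geq0$,
\begin{equation}\label{eq:anticut}
\cE\big(K',\ 2\alpha\Sigma(K')+\delta\Sigma(v)\big)\geq-CN\Lambda^2 .
\end{equation}

\medskip\noindent\emph{Restoring the Coulomb kernel.} We have $(1-t)(v-K)+tK'=v$. Combine \eqref{eq:cut} and \eqref{eq:anticut} with weights $1-t$ and $t$. The combined potential is $U\Sigma(v)-(1-t)(\delta\Sigma(K)+b_N\bar S-\bar I)$, which is bounded below since $K\leq v$. By (i) and (ii),
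\[
H_N-(1-t)\big(\delta\,\Sigma(K)+b_N\bar S-\bar I\big)\geq(1-t)E_N-CtN\Lambda^2\geq E_N-C\lambda N\Lambda .
\]
Now \eqref{eq:gain} and $\bar I\leq\lambda N\Lambda/4$ yield \eqref{eq:fission}.
\end{proof}

\section{The Size of Bound Clusters}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N\geq2$, and let $\mathbb P_m$ be the law of $X$ along a normalized minimizing sequence $\Psi_m$. Note that $\Pi_L=\binom N2$ when $\diam X\leq L$. For each $L\geq4/\alpha$, Proposition~\ref{prop:fission} therefore gives
\[
\delta\binom N2\limsup_m\mathbb P_m[\diam X\leq L]\leq CN\Lambda,\qquad b_N\limsup_m\mathbb P_m[\diam X>L]\leq\frac{CN\Lambda}L .
\]
The second inequality shows that $\diam X$ is tight if $b_N>0$. Whenever it is tight, letting $L\to\infty$ in the first gives $N-1\leq C\Lambda/\delta$. For electrons this is the stated bound. Without statistics it reads $N-1\leq C(\sqrt\alpha+\alpha N^{1/5})/\delta$, which implies $N\leq C\sqrt\alpha/\delta+C(\alpha/\delta)^{5/4}$.
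\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gas}]
If $N>N_*$ then $E_N=E_k+E_{N-k}$ for some $0<k<N$. Induction and subadditivity give the first claim. By subadditivity $\bar E=\inf_nE_n/n$, and by the first claim the infimum is attained at some $n\leq N_*$.

The quantity $E_N-N\bar E$ is a sum of terms from the finite set of non-negative numbers $\{E_n-n\bar E:n\leq N_*\}$. So it takes only finitely many values below any given bound. It does not increase under $N\mapsto N+n_0$, and hence is eventually constant on each residue class modulo $n_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $M=(\alpha/\delta)^{5/4}$. By taking $c$ small in the hypothesis, we may assume that $M$ and $\alpha M^{2/5}=(\alpha^3/\delta)^{1/2}$ exceed any given absolute constant. In particular $\sqrt\alpha/\delta\leq M$, so Theorem~\ref{thm:main} gives $N_*\leq CM$.

Benguria, Frank and Lieb \cite{BFL15} proved that for all $N$ larger than an absolute constant there is a normalized $\psi\in H^1(\R^{3N})$, with one-particle density $\varrho$, such that
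\[
\big\la\psi,(\cT+\Sigma(v))\psi\big\ra-\frac12\iint\frac{\varrho(x)\varrho(y)}{|x-y|}\,\de x\,\de y\leq-cN^{7/5}.
\]
Rescale $\psi$ by $2\alpha$ and tensor it with the optimal coherent state. This gives a state whose energy at $U=2\alpha$ is at most $-c\alpha^2N^{7/5}$.

Suppose also that $\alpha N^{2/5}\geq1$. By \eqref{eq:scaling} with $\theta=1/2$ and \eqref{eq:75}, this state has $\la\cT\ra\leq C\alpha^2N^{7/5}$. Hardy's inequality and Cauchy--Schwarz give $\la\Sigma(v)\ra\leq2N^{3/2}\la\cT\ra^{1/2}$. Using the same state at $U=2\alpha+\delta$, we find
\[
E_N\leq-c\alpha^2N^{7/5}+C\alpha\delta N^{11/5}.
\]
Choose $N$ to be a small constant multiple of $M$, rounded up. Then $\bar E\leq E_N/N\leq-c\alpha^2M^{2/5}$.

If $E_n/n=\bar E$, then \eqref{eq:75} gives $c\alpha^2M^{2/5}\leq C(\alpha+\alpha^2n^{2/5})$. Since $\alpha M^{2/5}$ is large, this forces $n\geq cM$. The smallest such $n$ binds, because otherwise its two fragments would also have energy $\bar E$ per particle. Hence $cM\leq n\leq N_*\leq CM$ for this $n$. Applying \eqref{eq:75} to it gives $\bar E\geq-C\alpha^2M^{2/5}$, which completes the proof.
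\end{proof}

\end{document}
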